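\documentclass[a4paper]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{construction}[theorem]{Construction}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\def\CC{{\mathbb C}}
\def\KK{{\mathbb K}}
\def\ZZ{{\mathbb Z}}
\def\QQ{{\mathbb Q}}
\def\PP{{\mathbb P}}
\def\Af{{\mathbb A}}
\def\cO{{\mathcal O}}
\def\cH{{\mathcal H}}
\def\cF{{\mathcal F}}
\def\pp{{\mathfrak p}}
\def\Um{{\rm Um}}
\def\GL{{\rm GL}}
\def\Spec{{\rm Spec}\,}

\title{Vector bundles on affine $T$-varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{14L30, 13C10, 19A13, 13A02}

\begin{document}

\begin{abstract}
We show that on an affine variety with a torus action, the splitting
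theorem of Serre and the cancellation theorem of Bass hold with the
complexity plus one in place of the dimension. The singularities and
the ground field are arbitrary, and the splitting bound is sharp.
In complexity one and characteristic different from two, stably
isomorphic vector bundles turn out to be isomorphic. As an application,
we solve Serre's problem for trinomial Cox rings of dimension at least
three.
\end{abstract}

\maketitle

\section{The main results}
\label{sec:main}

Our aim is to show that the vector bundles on an irreducible affine
variety $X$ with an effective action of a split torus $T$ are governed
by the \emph{complexity} $c=\dim(X)-\dim(T)$ rather than by the
dimension. The bundles are not assumed to be equivariant.
Two extreme cases are classical. For trivial $T$, a bundle of rank
greater than $\dim(X)$ has a nowhere vanishing section by
Serre~\cite{Se} and is determined by its stable class by Bass~\cite{Ba}.
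For $c=0$ and $X$ normal, all bundles are trivial; this is Gubeladze's
extension~\cite{Gu1} of the Quillen--Suslin theorem to toric varieties.

The work between these extremes concerns families of toric varieties
over an affine base: Laurent polynomial rings~\cite{Su,BLR,Li}, monoid
rings~\cite{Gu4} and graded subalgebras of
$\Lambda[t^{\pm1}]$, see~\cite{GaGu}. The bounds there involve the
dimension of the coefficient ring. For suitable positively graded
domains, the dimension bounds have been lowered by one~\cite{Ban}.
To our knowledge, no bound independent of the dimension was available
for general torus actions, not even for the varieties of complexity one
described by Hausen and Wrobel~\cite{HW}. The dimension of the quotient
$X/\!\!/T$ cannot serve as such a bound, and neither can $c$ itself:
$$
V(xy+z^2+w^3)\ \subseteq\ \CC^4
$$
has complexity one and only constant invariants, but it carries bundles
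of rank two without a nowhere vanishing section, see
Example~\ref{ex:cA}. We prove that $c+1$ is always a bound.

We work over an arbitrary field $\KK$ and use algebraic language.
A \emph{graded algebra} is a finitely generated commutative
$\KK$-algebra $R$ with a grading by a lattice. If $R$ is a domain, its
complexity is $\dim(R)$ minus the rank of the group generated by the
degrees that occur. Projective modules are finitely generated.
An element $p$ of a module $F$ is \emph{unimodular} if some linear form
on $F$ maps it to $1$. For projective $P$, the group $E(R\oplus P)$ is
generated by the maps $(a,p)\mapsto(a,p+aq)$ and
$(a,p)\mapsto(a+\varphi(p),p)$, where $q\in P$ and $\varphi\in P^*$.
The following three statements are proven in Section~\ref{sec:proofs}.

\begin{theorem}
\label{thm:A}
Let $R$ be a graded domain of complexity $c$ and $P$ a projective
$R$-module of rank $r\ge c+2$.
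\begin{enumerate}
\item
There is a projective module $Q$ with $P\cong R\oplus Q$.
\item
The group $E(R\oplus P)$ acts transitively on the unimodular elements
of $R\oplus P$. In particular, every module stably isomorphic to $P$
is isomorphic to $P$.
\end{enumerate}
If $\dim(R_0)=c$, then both assertions hold for $r\ge\max(c+1,2)$.
\end{theorem}

The bound $c+2$ in the first assertion is optimal for every $c$, and
the torus cannot be replaced with a reductive group; see
Remark~\ref{rem:sharp}.

\begin{corollary}
\label{cor:A}
Let $R$ be a graded domain of complexity $c$. Then every projective
module of rank $r$ is generated by $r+c+1$ elements, and
$\GL_n(R)=E_n(R)\,\GL_{c+2}(R)$ holds for all $n\ge c+2$.
\end{corollary}

In complexity one, only rank two escapes Theorem~\ref{thm:A}, and we
can treat it as well. We write $\widetilde K_0(R)$ for the kernel of
the rank map on the Grothendieck group.

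\begin{theorem}
\label{thm:B}
Let $R$ be a graded domain of complexity one.
\begin{enumerate}
\item
If $\dim(R_0)=1$, then every projective module $P$ of rank $r\geq 1$
is isomorphic to $\det(P)\oplus R^{r-1}$.
\item
If ${\rm char}(\KK)\ne2$, then stably isomorphic projective modules are
isomorphic. For each $r\ge2$, the map $P\mapsto[P]-r$ is a bijection
from the isomorphism classes of rank $r$ onto $\widetilde K_0(R)$.
\end{enumerate}
\end{theorem}

We apply this to the varieties of~\cite{HW}. Their Cox rings come in
two types. Type~1 is covered by Theorem~\ref{thm:B}~(1). We recall
Type~2 in a form convenient for us.

\begin{construction}[Cf.~{\cite[Constr.~1.1]{HW}}]
\label{constr:tri}
Let $\KK$ be algebraically closed of characteristic zero and $I$ a
finite set with at least two elements. For $i\in I$, take pairwise
linearly independent linear forms $\lambda_i\in\KK[V_0,V_1]$ and
monomials $T_i^{l_i}=T_{i1}^{l_{i1}}\cdots T_{in_i}^{l_{in_i}}$ with
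$n_i,l_{ij}\ge1$. With further variables $S_1,\dots,S_m$, where
$m\ge0$, set
$$
R\ :=\ \KK[V_0,V_1,T_{ij},S_k]\,/\,\langle T_i^{l_i}-\lambda_i;\ i\in I\rangle .
$$
Eliminating $V_0,V_1$ leaves trinomial relations. By~\cite[Thm.~1.2]{HW},
the ring $R$ is a normal domain of dimension $2+m+\sum(n_i-1)$.
With $n=\sum n_i$, it has a grading of complexity one by the group
$\Gamma:=\ZZ^{n+m}/\langle l_i-l_{i'};\ i,i'\in I\rangle$.
\end{construction}

\begin{theorem}
\label{thm:C}
Let $R$ be as in Construction~\ref{constr:tri} with $\dim(R)\ge3$, and
put $\varepsilon_i:=1-1/\max_j l_{ij}$. Then all projective $R$-modules
are free if and only if
$$
\sum_{i\in I}\varepsilon_i\ \le\ 2
\qquad\text{and}\qquad
\sum_{i'\ne i}\varepsilon_{i'}\ \le\ 1
\ \text{ for every } i \text{ with } n_i\ge2 .
$$
\end{theorem}

Section~\ref{sec:ex} derives this from a description of
$\widetilde K_0$ by explicit vector bundles on $\PP^1$, which is valid
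for all affine varieties of Type~2.

\section{Proofs of the main results}
\label{sec:proofs}

We prove Theorem~\ref{thm:A} by induction on the dimension, in a form
that prescribes the solution near an invariant hypersurface. Up to a
finite birational extension, $R$ arises from a polynomial ring $A[t]$
with the same quotient field by adjoining homogeneous elements
$\theta$ one at a time. The generic fiber of $\theta$ has smaller
dimension and the same complexity, and Lemma~\ref{lem:horrocks} uses it
to pass from one ring to the next.

The use of generic fibers goes back to Quillen~\cite{Qu}.
Lemma~\ref{lem:horrocks} is a variant of Horrocks' theorem and plays
the part of Gubeladze's pyramidal descent~\cite{Gu1,Gu4}. In the range
given by the Krull dimension, descent along birational extensions
occurs in~\cite{BR,GaGu}.

Vectors are columns and $e$ is the first basis vector. For an ideal
$J$ of a ring $\Lambda$, let $\Um_n(\Lambda,J)$ be the set of
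unimodular $v\in\Lambda^n$ with $v\equiv e \bmod J$. The group $E_n(J)$
is generated by the elementary matrices $e_{ij}(x)$ with $x\in J$, and
$E_n(\Lambda,J)$ is its normal closure in $E_n(\Lambda)$. We call $v$
\emph{elementary} if $v\in E_n(\Lambda)e$. We use the following known
results, where $n\ge3$.

\begin{enumerate}
\item[(K1)]
Over a ring $K[x_1^{\pm1},\dots,x_m^{\pm1},t_1,\dots,t_l]$, with $K$ a
field, projective modules are free~\cite{Sw} and unimodular vectors of
length $n$ are elementary~\cite[Thm.~7.2]{Su}.
\item[(K2)]
Over a noetherian ring of dimension at most $n-2$, unimodular vectors
of length $n$ are elementary~\cite{Ba}.
\item[(K3)]
A unimodular vector over $\Lambda[x]$ with a monic entry is the first
column of an invertible matrix~\cite{Qu,Lam}.
\item[(K4)]
If $g\in\GL_n(\Lambda[x])$ lies in $E_n(\Lambda[x]_f)$ for a monic $f$,
then $g\in E_n(\Lambda[x])$, see~\cite[Cor.~5.7]{Su}.
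\item[(K5)]
Let $\Lambda=\bigoplus_{i\ge0}\Lambda_i$ be graded. If
$v\in\Um_n(\Lambda,\Lambda_{>0})$ is elementary after localizing at each
maximal ideal of $\Lambda_0$, then it is
elementary~\cite[Cor.~7.4]{Gu2}.
\item[(K6)]
Let $\Lambda\subseteq\Lambda'$ be subintegral, that is, obtained by
successively adjoining elements whose square and cube are already
present. A unimodular $v\in\Lambda^n$ which is elementary over
$\Lambda'$ is elementary over $\Lambda$; see~\cite{Gu3}
and~\cite[Sec.~5]{Gu4}.
\item[(K7)]
We have $E_n(\Lambda,J^2)\subseteq E_n(J)$. If $\Lambda\to\Lambda/J$
splits, then $E_n(\Lambda,J)$ is the kernel of
$E_n(\Lambda)\to E_n(\Lambda/J)$. If the first entry of
$v\in\Um_n(\Lambda,J)$ is a unit, then $v\in E_n(\Lambda,J)e$; this last
fact also holds for $n=2$. See~\cite{SuVa,Lam}.
\end{enumerate}

Relative questions reduce to absolute ones by means of the double
$D(\Lambda,J):=\{(x,y)\in\Lambda^2;\ x-y\in J\}$. A vector
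$v\in\Um_n(\Lambda,J)$ lies in $E_n(\Lambda,J)e$ if and only if the
unimodular vector $(e,v)$ over $D(\Lambda,J)$ is elementary. Indeed,
$E_n(D(\Lambda,J))$ consists of the pairs $(g_1,g_2)$ in
$E_n(\Lambda)^2$ with $g_2g_1^{-1}\in E_n(\Lambda,J)$.

For a graded domain $R$, let $R_h$ be the localization at all nonzero
homogeneous elements. It is a Laurent polynomial ring over its degree
zero part $K(R)$, which is a field of transcendence degree equal to the
complexity $c(R)$. Set
$$
\delta(R):=c(R)\ \text{ if } \dim(R_0)=c(R),
\qquad
\delta(R):=c(R)+1\ \text{ otherwise}.
$$
For an arbitrary graded algebra, the minimal primes $\pp$ are
homogeneous, and $\delta(R)$ denotes the maximum of the $\delta(R/\pp)$.
For an element $p$ of a module $F$, we write $O_F(p)$ for the ideal
$\{\varphi(p);\ \varphi\in F^*\}$. Until the end of the proof of the
following statement, we fix $r\ge2$ and put $n:=r+1$.

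\begin{proposition}
\label{prop:main}
Let $R$ be a graded algebra over a field with $\delta(R)<r$.
\begin{enumerate}
\item
Let $s\in R$ be homogeneous and $F$ a finitely generated module such
that $F_s$ is projective of rank $r$. If $p\in F$ satisfies
$O_F(p)+sR=R$, then $p+sF$ contains a unimodular element.
\item
If $P$ is projective of rank $r$, then $E(R\oplus P)$ acts transitively
on the unimodular elements of $R\oplus P$.
\end{enumerate}
\end{proposition}

\begin{remark}
\label{rem:quot}
In~(1), every $q\in p+sF$ satisfies $O_F(q)+sR=R$. So the zero set of
$O_F(q)$ is the zero set of the section $q$ of the vector bundle $F_s$.
Consequently, if~(1) holds for a graded quotient $R/J$, then there is
$q\in p+sF$ with $O_F(q)+J=R$. Next, for a homogeneous ideal $J$, the
double $D(R,J)$ is graded with the same dimension and the same $\delta$
as $R$. Assertion~(2) for the double gives $\Um_n(R,J)=E_n(R,J)e$.
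\end{remark}

\begin{lemma}
\label{lem:delta}
Let $R$ be a graded domain.
\begin{enumerate}
\item
For every homogeneous prime $\pp$, we have $\delta(R/\pp)\le\delta(R)$.
\item
Let $0\ne\theta\in R$ be homogeneous of nonzero degree. Then
$R(\theta):=R\otimes_{\KK[\theta]}\KK(\theta)$ is a graded domain over
$\KK(\theta)$ of dimension $\dim(R)-1$ with
$\delta(R(\theta))\le\delta(R)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $S=R/\pp$, and let $u$ be the degree of the product $f$ of a system
of nonzero homogeneous generators of $S$. With a variable $y$, we have
a surjection of domains
$$
\bigoplus_{j\ge0}R_{ju}\,y^j\ \to\ \bigoplus_{j\ge0}S_{ju}\,y^j .
$$
The source has transcendence degree at most $c(R)+1$ and the target has
quotient field $K(S)(fy)$. Hence $c(S)\le c(R)$. In case of equality
the map is injective, so $S_0=R_0$. This gives~(1).

In~(2), we divide the lattice by the saturation of $\ZZ\deg(\theta)$.
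Dimension and rank both drop by one, and the new degree zero part
contains $R_0\otimes_\KK\KK(\theta)$.
\end{proof}

\begin{lemma}
\label{lem:model}
Let $R$ be a graded domain with $\dim(R)>\delta(R)$. Then there are a
graded algebra $R_0\subseteq A\subseteq R_h$ and a homogeneous
$t\in R_h$ of nonzero degree, transcendental over $A$, such that
$R_h=A_h[t^{\pm1}]$ holds and $R[A,t]$ is finite over $R$.
\end{lemma}

\begin{proof}
We may assume that the degrees generate the lattice. Its rank is
positive. Let $\omega$ be the cone spanned by the degrees.

If $\omega$ is not a ray, there is a primitive linear form $\ell$ on the
lattice which vanishes at an interior lattice point $u_0$ of $\omega$.
Put $A:=\bigoplus_{\ell(u)=0}R_u$, which is finitely generated.
For homogeneous $g\ne0$ and large $N$, some positive multiple
$k(Nu_0-\deg(g))$ is the degree of an element $g'\ne0$. Then $g^kg'\in A$.
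Thus every homogeneous fraction can be written with denominator in~$A$.
In particular, there is a homogeneous $0\neq t\in R$ with
$\ell(\deg(t))=1$, and we obtain $R_h=A_h[t^{\pm1}]$.

If $\omega$ is a ray, then $\dim(R)=c(R)+1$ and so $\dim(R_0)=c(R)$.
Thus $K(R)$ is finite over the quotient field of $R_0$. Choose a finite
$R_0$-algebra $A$ with quotient field $K(R)$. Write $R_h=K(R)[t^{\pm1}]$
with $\deg(t)\in\omega$. Then $t^k=\kappa f$ for some $k>0$, $f\in R$
and $\kappa\in K(R)$. Multiplying $t$ by an element of $A$, we achieve
$\kappa\in A$.
\end{proof}

\begin{construction}
\label{constr:top}
Let $R$ be a domain and $0\ne s\in R$. We give $R_s$ the ring topology
in which the $s^NR$ form a basis of neighborhoods of zero. For
$p\in R_s^r$, let $I(p)\subseteq R_s$ be the ideal generated by the
entries. Call $p$ \emph{admissible} if $I(p)$ meets $1+sR$ or,
equivalently, if $I(p)$ is dense. Consider two properties of $(R,s)$:
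\begin{enumerate}
\item[(D)]
Every admissible $p\in R_s^r$ is a limit of unimodular vectors of $R_s^r$.
\item[(T)]
For every $N$, all unimodular $v\in R_s^n$ sufficiently close to $e$ lie
in $E_n(s^NR)e$.
\end{enumerate}
Both depend only on the topological ring $R_s$. By~(K7), property~(T)
holds if $\Um_n(R,s^N)=E_n(R,s^N)e$ for all large $N$.

Given an admissible $p$, choose a linear form $\varphi$ on $R_s^r$ with
$\varphi(p)\in1+sR$. Put $F:=Rp+s^NR^r$, with $N$ so large that
$\varphi(F)\subseteq R$. We call $F$ a \emph{model} for $p$. It
satisfies $F_s=R_s^r$ and $O_F(p)+s^LR=R$ for all $L$, and the sets
$p+s^LF$ form a basis of neighborhoods of $p$. In particular,
Proposition~\ref{prop:main}~(1) for $R$ implies~(D) for homogeneous $s$.
\end{construction}

The next lemma does not involve a grading.

\begin{lemma}
\label{lem:horrocks}
Let $B\subseteq R=B[\theta]$ be finitely generated domains over $\KK$,
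with $\theta$ transcendental over $\KK$, and let $s\in B$ be a nonzero
nonunit. Put
$$
C:=R\otimes_{\KK[\theta]}\KK(\theta),\qquad
B':=(1+sB)^{-1}B,\qquad R':=B'[\theta].
$$
\begin{enumerate}
\item
If $(C,s)$ satisfies~{\rm(D)}, then every admissible $p\in R_s^r$ is a
limit of vectors $q\in R_s^r$ such that $I(q)$ meets $1+sB$.
\item
If $N\ge1$ and $v\in\Um_n(R,s^N)$ lies in $E_n(C,s^N)e$, then it lies in
$E_n(R',s^N)e$.
\end{enumerate}
\end{lemma}

\begin{proof}
Note that $s$ lies in the Jacobson radical of $B'$.

(1) Take a model $F$ for $p$ and a power $\sigma=s^L$ with $L\ge1$.
We construct $q\in p+\sigma F$. By~(D), there is
$p_\infty\in p+\sigma CF$ which is unimodular in $C_s^r$. The ideal
$O_{CF}(p_\infty)$ contains a power of $s$ and is comaximal with $s$.
So there is a $C$-linear map $\psi\colon CF\to C$ with
$\psi(p_\infty)=1$. Then $\psi(p)=1+\sigma x$ with $x\in C$.
Moreover, clearing denominators in $p_\infty$ shows that the $R$-module
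$\psi(F)$ contains a monic polynomial $h\in\KK[\theta]$.

Let $C^-\subseteq C$ be the $B$-module generated by the rational
functions in $\KK(\theta)$ that vanish at infinity. Then $C=R+C^-$.
The $B$-module
$$
H\ :=\ C/(\psi(F)+C^-)
$$
is a quotient of $R/hR$ and hence finitely generated. From
$R\,\psi(p)\subseteq\psi(F)$ we get $R\subseteq\psi(F)+\sigma C$, so
$H=\sigma H$. Thus some $b\in1+\sigma B$ annihilates $H$. Write
$bx=\psi(f)+y$ with $f\in F$ and $y\in C^-$, and set
$$
q\ :=\ bp-\sigma f\ \in\ p+\sigma F,
\qquad\text{so that}\qquad \psi(q)=b+\sigma y .
$$
Choose a monic $g\in\KK[\theta]$ such that $g\psi(F)\subseteq R$ and
$gy$ is a polynomial in $\theta$ over $B$ of degree less than $\deg(g)$.
Then $g\psi(q)\in O_F(q)$ is a polynomial in $\theta$ over $B$ with
leading coefficient $b$. Hence $R'/O_F(q)R'$ is finite over $B'$.
Since $s$ is invertible in this ring, it vanishes by Nakayama's lemma.
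Therefore $O_F(q)\subseteq I(q)$ meets $1+sB$.

(2) Let $\tau$ be a variable and $\mathfrak o\subseteq\KK(\tau)$ the local
ring at infinity. Let $\Lambda$ be a noetherian $\KK$-algebra and $J$ an
ideal contained in its Jacobson radical. We claim that every
$g\in E_n(\Lambda\otimes\KK(\tau),J)$ factors as
$$
g=g_+g_-,\qquad g_+\in E_n(\Lambda[\tau],J),\qquad
g_-\in\GL_n(\Lambda\otimes\mathfrak o),\quad g_-\equiv1 \bmod J .
$$
Lifting $g$ to $D(\Lambda,J)$ with the ideal $0\times J$, we may assume
that $\Lambda\to\Lambda/J$ splits. The matrix $g$ is the transition
matrix of a bundle $\mathcal E$ on $\PP^1_\Lambda$ which is trivialized
modulo $J$. As $H^1$ is right exact, Nakayama's lemma gives
$H^1(\mathcal E)=0$. Then also $H^1(J\mathcal E)=0$, because
$J\mathcal E$ is a quotient of a sum of copies of $\mathcal E$. So the
trivializing sections lift, and by properness the lifts trivialize
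$\mathcal E$. This yields $g=g_+g_-$ with $g_+\in\GL_n(\Lambda[\tau])$,
$g_-\in\GL_n(\Lambda\otimes\mathfrak o)$ and $g_\pm\equiv1 \bmod J$.

We normalize $g_-(\infty)=1$. Then $\det(g_-)=\det(g_+)^{-1}$ is
independent of $\tau$ and hence equals one. The leading principal minors
of $g_-$ are quotients of monic polynomials. So Gaussian elimination
shows that $g_-$, and with it $g_+$, lies in $E_n(\Lambda[\tau]_f)$ for
some monic $f$. Now~(K4) and~(K7) prove the claim.

We apply the claim to $\Lambda=B'$ and $J=s^NB'$. The map
$\tau\mapsto\theta$ sends $B'\otimes\KK(\tau)$ onto a ring containing $C$.
Hence $v=g_+(\theta)g_-(\theta)e$ with $g_\pm$ as above. Write
$$
g_+(\theta)^{-1}v\ =\ g_-(\theta)e\ =\ e+s^Ny .
$$
The first entry $y_1$ of $y$ lies both in $R'$ and in the image of
$B'\otimes\mathfrak o$. Every valuation ring of the quotient field of $R$
that contains $B'$ contains one of these two rings. Thus $y_1$ is
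integral over $B'$, and $1+s^Ny_1$ is a unit of $B'[y_1]\subseteq R'$.
We conclude by~(K7).
\end{proof}

The following lemma is proven by Weierstrass division, as in
L\"utkebohmert's work on bundles over polyannuli~\cite{Lu}.

\begin{lemma}
\label{lem:weier}
Let $\mathcal A=K[x_1^{\pm1},\dots,x_m^{\pm1}]$ with a field $K$, and let
$p\in\mathcal A[t^{\pm1}]^r$ be unimodular over $\mathcal A((t))$. Then
there is $\gamma\in\GL_r(\mathcal A[t^{\pm1}])$ with
$\gamma p\in e+t\mathcal A[t]^r$.
\end{lemma}

\begin{proof}
We first show $p=ge$ with $g\in\GL_r(\mathcal A((t)))$. This is clear for
$m=0$. Otherwise, permute and scale the entries so that
$p\in\mathcal A[t]^r$ and $f_0:=p_1|_{t=0}\ne0$. Choose a primitive linear
form on $\ZZ^m$ that separates the exponents of $f_0$. After the
corresponding monomial change of variables and multiplication of $p$ by
a unit, we have $\mathcal A=\mathcal A_1[x^{\pm1}]$, and
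$f_0\in\mathcal A_1[x]$ is monic, of degree $k$ say, with invertible
constant term.

Put $\Lambda:=\mathcal A_1[[t]]$. The ring $\mathcal A[[t]]/(p_1)$ is
$t$-adically complete, has no $t$-torsion and reduces to
$\mathcal A_1[x]/(f_0)$. So it is free over $\Lambda$ with basis
$1,\dots,x^{k-1}$, and it equals $\Lambda[x]/(f)$ for a monic lift $f$ of
$f_0$. The quotient $f/p_1$ is congruent to one modulo $t$ and hence a
unit. Thus $p$ is equivalent under $\GL_r(\mathcal A[[t]])$ to a vector
with entries in $\Lambda[x]$ and first entry $f$. This vector is
unimodular over $\Lambda_t[x]$, because
$\Lambda_t[x]/(f)=\mathcal A((t))/(p_1)$. Now~(K3) provides $g$.

Formal gluing of free modules along $g$ gives a projective
$\mathcal A[t]$-module, which is free by~(K1). This means
$\gamma g\in\GL_r(\mathcal A[[t]])$ for some
$\gamma\in\GL_r(\mathcal A[t^{\pm1}])$. Changing $\gamma$ by a matrix over
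$\mathcal A$, we achieve $\gamma g\equiv1 \bmod t$.
\end{proof}

\begin{remark}
\label{rem:ind}
Assume that Proposition~\ref{prop:main} holds over all fields in
dimensions less than $d$. Let $R$ be a graded domain of dimension at most
$d$ with $\delta(R)<r$. Let $s,s',\theta\in R$ be nonzero and homogeneous,
with $s\mid s'$ and $\deg(\theta)\ne0$. Lemma~\ref{lem:delta},
Remark~\ref{rem:quot} and Construction~\ref{constr:top} give the
following.
\begin{enumerate}
\item
The pair $(R(\theta),s)$ satisfies~(D), and
$\Um_n(R(\theta),s^N)=E_n(R(\theta),s^N)e$ for all $N$. So the hypotheses
on $C$ in Lemma~\ref{lem:horrocks} are fulfilled.
\item
Every admissible $p\in R_s^r$ is a limit of vectors $q\in R_s^r$ such
that $I(q)$ meets $1+s'R$. Here one uses $R/s'R$ and a model for $p$.
\item
Every $v\in\Um_n(R,s^N)$ can be moved into $\Um_n(R,(s')^N)$ by
$E_n(R,s^N)$. Here one lifts elementary matrices from $R/(s')^NR$.
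\end{enumerate}
\end{remark}

\begin{lemma}
\label{lem:poly}
In the setting of Remark~\ref{rem:ind}, suppose that $R=A[t]$ is a
polynomial ring over a graded subalgebra, with $t$ homogeneous of
nonzero degree. Let $s=at$, where $0\ne a\in A$ is homogeneous. Then
$(R,s)$ satisfies {\rm(D)} and~{\rm(T)}.
\end{lemma}

\begin{proof}
We begin with~(T). Let $N\ge2$ and $v\in\Um_n(R,s^N)$. By~(K1), there is
a nonzero homogeneous multiple $b\in A$ of $a$ such that $v$ is
elementary over $A_b[t]$. By Remark~\ref{rem:ind}~(3), we may assume
$v\equiv e \bmod (bt)^N$. If $b$ is not a unit, put $A':=(1+bA)^{-1}A$.
Lemma~\ref{lem:horrocks}~(2), applied to $A\subseteq A[t]$ and $b$, and
(K7) give $v\in E_n(bA'[t])e$.

Whenever $v=g(t)e$ with $g\in E_n(J[t])$ for an ideal $J$ of a coefficient
ring $\Lambda$, we also have $v=g(t)g(0)^{-1}e$, and $g(t)g(0)^{-1}$ lies in
$E_n(\Lambda[t],tJ[t])$. We apply this over $A_b$ and over $A'$. Grade
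$D(R,btR)$ by the degree in $t$; its degree zero part is $A$. We have
just seen that $(e,v)$ is elementary over this ring locally on
$\Spec A$. By~(K5), it is elementary. The extension
$D(R,(bt)^NR)\subseteq D(R,btR)$ is subintegral, so~(K6) gives
$v\in E_n(R,(bt)^N)e$. This proves~(T).

We turn to~(D). Given an admissible $p$ and $N\ge1$, we look for a vector
in $p+s^NR^r$ which is unimodular over $R_s$. Take $\gamma$ as in
Lemma~\ref{lem:weier} for $\mathcal A=A_h$. Choose $L\ge1$ such that the
entries of $t^L\gamma^{-1}$ lie in $t^NA_h[t]$. Since $r\ge2$, we can
multiply $\gamma$ from the left by an element of $E_r(A_h[t])$ so that
$\gamma p\equiv e \bmod t^L$. This preserves the condition on $L$.
Choose a nonzero homogeneous multiple $b\in A$ of $a$ with
$\gamma\in\GL_r(A_b[t^{\pm1}])$. By Remark~\ref{rem:ind}~(2), an
arbitrarily small change of $p$ makes $I(p)$ meet $1+btR$. If the change
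is small enough, we still have
$$
p'\ :=\ \gamma p\ \in\ e+t^LA_b[t]^r .
$$

It suffices to find, for any given $k\ge1$, a vector
$q'\in p'+b^kt^LR^r$ which is unimodular over $A_b[t]$. Indeed, for large
$k$, the vector $\gamma^{-1}q'$ lies in $p+(bt)^NR^r$. On $\Spec R_s$, it
has no zeros where $b\ne0$. Where $b=0$, it agrees with $p$, which has no
zeros there.

If $b$ is a unit, take $q'=e$. Otherwise define $A'$ as before and choose
$j\geq k$ with $b^{j-k}p'\in R^r$. The variable $t$ is invertible modulo
the first entry of $p'$. So the ideal of $A_b[t]$ generated by the entries
of $p'$ meets $1+btR$, and $p'$ is admissible for $(R,b)$.
Lemma~\ref{lem:horrocks}~(1) gives $y\in R^r$ such that $p'+b^jy$ is
unimodular over $A'_b[t]$. The first entry of $e+b^jy$ is a unit of
$A'[t]/(t^L)$. Hence~(K7) provides $\eta\in E_r(A'[t],b^j)$ with
$\eta(e+b^jy)\equiv e \bmod t^L$. The vector $z:=\eta(p'+b^jy)$ is
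unimodular over $A'_b[t]$ and satisfies
$$
z-p'\ =\ \bigl(\eta(e+b^jy)-e\bigr)+(\eta-1)(p'-e)\ \in\ b^kt^LA'[t]^r .
$$

It remains to remove the denominators from $1+bA$, which we do by
scaling $t$ as in~\cite{Qu,Li}. Write $\sum\psi_iz_i=1$ with
$\psi_i\in A'_b[t]$. Since $z(0)=e$, adding Koszul relations gives
$\psi(0)=e$. Choose $u\in1+b^jA$ divisible by all denominators from
$1+bA$ that occur in $z$ and $\psi$. Then $q':=z(ut)$ and $\psi(ut)$ have
entries in $A_b[t]$, so $q'$ is unimodular over $A_b[t]$. Moreover,
$$
q'-p'\ =\ (z-p')(ut)+\bigl(p'(ut)-p'(t)\bigr)\ \in\ b^kt^LA'[t]^r .
$$
Because of $A'\cap A_b=A$, this difference lies in $b^kt^LR^r$.
\end{proof}

\begin{lemma}
\label{lem:bir}
In the setting of Remark~\ref{rem:ind}, suppose that $R=B[\theta]$ for a
graded subalgebra $B$ with $s\in B$ and $B_s=R_s$. If $(B,s)$ satisfies
{\rm(D)} and~{\rm(T)}, then so does $(R,s)$.
\end{lemma}

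\begin{proof}
We may assume that $s$ is not a unit of $B$, since otherwise $B=R$.
The topology defined by $B$ is finer than the one defined by $R$. By
Lemma~\ref{lem:horrocks}~(1), a vector admissible for $R$ is a limit of
vectors admissible for $B$. This gives~(D).

For~(T), fix $N\ge1$ and let $v\in\Um_n(R,s^{2N})$. By
Lemma~\ref{lem:horrocks}~(2) and~(K7), we have $v=ge$, where $g$ is a
product of matrices $e_{ij}(s^Nx)$ with $x\in R'$. Give $R'_s=B'_s$ the
topology defined by $B'$. Then $R$ is dense in $R'$: if $x=y/(1-sb)$ with
$y\in R$ and $b\in B$, then the elements $x(1-(sb)^k)\in R$ converge
to~$x$. So, for every $L\ge1$, there is $g'\in E_n(s^NR)$ such that
$g'^{-1}g-1$ has entries in $s^LB'$. The entries of $g'^{-1}v-e$ then lie
in $s^LB'\cap B_s=s^LB$. For large $L$, property~(T) of $(B,s)$ gives
$g'^{-1}v\in E_n(s^NB)e$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:main}]
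We use induction on $d=\dim(R)$, simultaneously for all ground fields.
Let $S$ be a graded domain of dimension at most $d$ with $\delta(S)<r$.
We claim that every nonzero homogeneous $f\in S$ divides a nonzero
homogeneous $s\in S$ such that $(S,s)$ satisfies (D) and~(T).

If $\dim(S)<r$, take $s=f$. Property~(T) follows from~(K2), applied to
the doubles. For~(D), use prime avoidance to change the entries of $p$
successively by elements of $s^NS$, so that $p_i$ lies in no minimal
prime over $\langle p_1,\dots,p_{i-1}\rangle\subseteq S_s$. The result is
unimodular for dimension reasons.

If $\dim(S)\ge r$, take $A$ and $t$ as in Lemma~\ref{lem:model} and put
$\bar S:=S[A,t]$. As $A$ contains $S_0$, we have
$\bar S=A[t][\theta_1,\dots,\theta_k]$ with homogeneous $\theta_i$ of nonzero
degree. The rings $A[t][\theta_1,\dots,\theta_i]$ contain $S_0$ and have
the same homogeneous fractions as $S$, so they all satisfy $\delta<r$.
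Every nonzero homogeneous element of $\bar S$ divides a power of $at$ for
some nonzero homogeneous $a\in A$. Since the conductor of
$S\subseteq\bar S$ is a nonzero homogeneous ideal, we can choose such a
power $s$ with $s\bar S\subseteq fS$ and $A[t]_s=\bar S_s$. By
Lemma~\ref{lem:poly} and $k$ applications of Lemma~\ref{lem:bir}, the
pair $(\bar S,s)$ satisfies (D) and~(T). It defines the same topological
ring as $(S,s)$. This proves the claim.

By noetherian induction and Lemma~\ref{lem:delta}, we may assume that the
proposition holds for $R/J$ whenever $J\ne0$ is a homogeneous ideal.

We prove~(1). If $R$ is not reduced, apply Remark~\ref{rem:quot} to the
nilradical. So let $R$ be reduced. For $s=0$ there is nothing to show.
Otherwise take a minimal prime $\pp$ with $s\notin\pp$ and put $S:=R/\pp$.
By~(K1) and the claim, there is a homogeneous multiple $s'\notin\pp$ of
$s$ such that $s'\pp=0$, the module $F_{s'}$ is free over
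$R_{s'}=S_{s'}$, and $(S,s')$ satisfies~(D). By Remark~\ref{rem:quot}, we
may assume $O_F(p)+s'R=R$. Then the image of $p$ in
$F_{s'}\cong S_{s'}^r$ is admissible, and the image of $p+s'F$ is a
neighborhood of it. By~(D), some $q\in p+s'F$ is unimodular in $F_{s'}$.
Since also $O_F(q)+s'R=R$, it is unimodular in $F$.

We prove~(2). Write $e=(1,0)$ and let $v\in R\oplus P$ be unimodular.
The generators of $E(R\oplus P)$ lift from quotients. So we can achieve
$v\equiv e$ modulo any given nonzero homogeneous ideal. If $R$ is not
reduced, we thus obtain $v=(u,p)$ with a unit $u$. By~(1) with $s=1$,
there is a unimodular $q\in P$, and we move $v$ to $(u,q)$, then to
$(1,q)$ and then to $e$.

If $R$ is reduced, take a minimal prime $\pp$ and put $S:=R/\pp$. Choose a
homogeneous $s\notin\pp$ such that $s\pp=0$, the module $P_s$ is free and
$(S,s)$ satisfies~(T). Fix a basis of $P_s$. For large $N$, multiplication
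by $s^N$ takes this basis into the image of $sP$ and the dual basis into
the image of $sP^*$. Hence the matrices $e_{1j}(x)$ and $e_{j1}(x)$ with
$x\in s^NS$ are induced by elements of $E(R\oplus P)$ congruent to the
identity modulo~$s$. Taking commutators, we get the same for all of
$E_n(s^{2N}S)$. Now make $v$ congruent to $e$ modulo a high power of $s$.
By~(T), there is $g\in E(R\oplus P)$ such that $ge-v$ lies in
$s(R\oplus P)$ and vanishes over $R_s$. As $R$ is reduced, $ge=v$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:A} and Corollary~\ref{cor:A}]
The hypotheses of the theorem give $r\ge2$ and $r>\delta(R)$. So splitting
and transitivity follow from Proposition~\ref{prop:main}, with $s=1$.
Transitivity for all $P\oplus R^k$ gives cancellation.

For the corollary, let $P$ have rank $r\ge1$. By splitting, a complement
of $P$ in a large free module is the sum of a free module and a module $Q$
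of rank $c+1$. Then $P\oplus Q$ is stably free of rank at least $c+2$ and
hence free. The last assertion follows by reducing the size of a matrix
one column at a time.
\end{proof}

In rank two we use alternating forms, following Suslin and
Vaserstein~\cite{SuVa}.

\begin{proof}[Proof of Theorem~\ref{thm:B}]
Theorem~\ref{thm:A} gives~(1), the surjectivity in~(2), and cancellation
in rank at least three. Modules of rank one are recovered from their
determinant. It remains to consider stably isomorphic modules $P,P'$ of
rank two in the case that $R_0$ is a field.

Choose an integral linear form which is nonnegative on the cone of
degrees and vanishes there exactly on the largest linear subspace.
It defines a grading $R=\bigoplus_{i\ge0}R_{(i)}$. Every nonzero element
of $R_{(0)}$ which is homogeneous for the original grading divides a
nonzero element of $R_0$. So $R_{(0)}$ is a Laurent polynomial ring over
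$R_0$, and its projective modules are free. We use the homotopy
$R\to R[x]$ that multiplies $R_{(i)}$ by $x^i$. It shows that
$\widetilde K_0(R)$ is a direct summand of $NK_0(R)$ and hence uniquely
$2$-divisible~\cite{We}. It also shows that the Witt group of alternating
forms over $R$ equals that over $R_{(0)}$, because Witt groups of rings
containing $1/2$ are homotopy invariant by Karoubi's theorem~\cite{OjPa}.

The Picard group is a quotient of $\widetilde K_0(R)$ and thus
$2$-divisible. After a twist, $P$ and $P'$ therefore have trivial
determinant and carry nondegenerate alternating forms. Both forms are
hyperbolic over $R_{(0)}$. Hence, in the Grothendieck group of alternating
forms, $[P]-[P']=H(y)$, where $H$ is the hyperbolic map and
$y\in\widetilde K_0(R)$. Forgetting the forms gives $y+y^*=0$. Write
$y=2z$. Then $z+z^*=0$, and $H(z)=H(z^*)$ yields $H(y)=H(z+z^*)=0$.
Thus $P$ and $P'$ become isometric after adding hyperbolic planes.

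To cancel these, let $(V,\chi)$ be a nondegenerate alternating module of
rank at least four. If $\chi(v,f)=1$, then the orthogonal complement of
$Rv+Rf$ is isometric to both $v^\perp/Rv$ and $f^\perp/Rf$. So
$v^\perp/Rv$ and $v'^\perp/Rv'$ are isometric as soon as some linear form
takes the value one on both $v$ and $v'$. Now let $v,v'$ be any unimodular
elements and write $V=Rv\oplus Q$. By Theorem~\ref{thm:A}, we have
$v'=g_1\cdots g_kv$ with generators $g_i$ of $E(R\oplus Q)$. Consecutive
members of the sequence $g_1\cdots g_iv$ admit such a linear form. Hence
all hyperbolic planes in $V$ have isometric complements, and $P\cong P'$
follows.
\end{proof}

\section{Example: trinomial varieties}
\label{sec:ex}

Let $\KK$, $R$ and $\Gamma$ be as in Construction~\ref{constr:tri}. For a
subgroup $M\subseteq\Gamma$, consider the normal domain
$R_M:=\bigoplus_{w\in M}R_w$. The affine varieties of Type~2
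in~\cite[Cor.~1.9]{HW} are of the form $\Spec R_M$. In view of
Theorem~\ref{thm:B}, our task is to compute $\widetilde K_0(R_M)$.

\begin{construction}
\label{constr:F}
Let $a_i\in\PP^1$ be the zero of $\lambda_i$ and $\mu\in\Gamma$ the common
class of the $l_i$. Every $w\in\Gamma$ has a unique presentation
$$
w=[\nu]+d_w\mu,\qquad d_w\in\ZZ,\quad \nu=(\nu_{ij},\nu_k)\in\ZZ^{n+m},\quad
\vartheta_i:=\min_j\frac{\nu_{ij}}{l_{ij}}\in[0,1).
$$
Put $h(w):=d_w+\sum\vartheta_i$. We call $w$ \emph{positive} if $h(w)>0$
and all $\nu_k\ge0$. For a positive $w\in M$, set
\begin{align*}
W_w&:=\{u\in M\otimes\KK;\ u_k=0\text{ whenever }\nu_k=0\},\\
W_{w,i}&:=\{u\in W_w;\ u_{ij}/l_{ij}=u_{ij'}/l_{ij'}
\text{ whenever }\nu_{ij}=\nu_{ij'}=0\}.
\end{align*}
These spaces are well defined and contain $w$. Let $\cF_w$ be the sheaf on
$\PP^1$ of those sections of $(W_w/\KK w)\otimes\cO(d_w)$ whose value at
each $a_i$ lies in $W_{w,i}/\KK w$.
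\end{construction}

\begin{proposition}
\label{prop:K0}
With sums over all positive $w\in M$, there is an exact sequence
$$
\Omega^1_{\KK/\QQ}\otimes_\KK\bigoplus_w H^1(\PP^1,\cO(d_w))
\ \to\ \widetilde K_0(R_M)\ \to\ \bigoplus_w H^1(\PP^1,\cF_w)\ \to\ 0 .
$$
\end{proposition}

\begin{proof}
Put $X:=\Spec R_M$. The normal ring $R_M$ has a grading by the
nonnegative integers with degree zero part $\KK$. For such rings,
Corti\~nas, Haesemeyer, Walker and Weibel~\cite[Thm.~1.2]{CHWW2} prove
\begin{equation}
\label{eq:chww}
\widetilde K_0(R_M)\ \cong\ \bigoplus_{q\ge1}
H^q_{\rm cdh}(X,\Omega^q_{/\QQ})\,/\,d\,H^q_{\rm cdh}(X,\Omega^{q-1}_{/\QQ}).
\end{equation}
We first study $\cH^{p,q}(Y):=H^q_{\rm cdh}(Y,\Omega^p_{/\KK})$. These
groups are the hypercohomology of complexes computed from smooth proper
hypercovers. Thus they have long exact sequences for abstract blow-ups
and satisfy the K\"unneth formula for a smooth factor, and the complexes
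commute with \'etale base change; see~\cite{HuJo}. On a normal toric
variety, these complexes are the sheaves $\Omega^{[p]}$ of reflexive
differentials~\cite[Thm.~4.1]{CHWW1}.

The K\"unneth formula, applied to the action map, shows that an action of
$\Spec\KK[M]$ on $Y$ makes $\cH^{p,q}(Y)$ an $M$-graded space. Likewise,
if the action of a one-parameter subgroup extends to
$\Af^1\times Y\to Y$, then its weights are nonnegative, and the weight
zero part is the cohomology of its fixed locus.

\emph{Weights that are not positive.}
For any representative $u\in\ZZ^{n+m}$ of $w$, we have
$h(w)=\sum_i\min_j u_{ij}/l_{ij}$. So $h$ is concave, and the conditions
$h\ge0$ and $u_k\ge0$ define a polyhedral cone
$\omega\subseteq M\otimes\QQ$. The ring $R$ is free over $\KK[V_0,V_1]$,
with the monomials divisible by no $T_i^{l_i}$ as a basis. Hence
$$
R_M\ =\ \bigoplus_{w\in M\cap\omega}H^0(\PP^1,\cO(d_w))\,T^\nu ,
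$$
where $T^\nu$ is the monomial in the $T_{ij},S_k$ with exponent $\nu$.
By the above, all weights of $\cH^{p,q}(X)$ lie in $\omega$. If
$w\in\omega$ has $h(w)=0$, then $h$ vanishes on the smallest face of
$\omega$ containing $w$. The subalgebra belonging to this face is a
retract of $R_M$ and hence normal. Its homogeneous components have
dimension at most one, so it is toric. Thus $\cH^{p,q}(X)_w=0$ for $q>0$,
unless $w$ is positive.

\emph{A toroidal modification.}
As in~\cite{AlHa}, let $\pi\colon\widetilde X\to\PP^1$ be the relative
spectrum of $\bigoplus_{w\in M\cap\omega}\cO(d_w)T^\nu$. To describe it
locally, fix $i\ne i'$, put $z:=\lambda_i/\lambda_{i'}$ and remove all
$a_{i''}$ with $i''\ne i$ from $\PP^1$. On an \'etale cover, we can rescale
the variables so that the relations read
$T_{i''}^{l_{i''}}=T_{i'}^{l_{i'}}$ for $i''\ne i$ and
$T_i^{l_i}=zT_{i'}^{l_{i'}}$. There, $\widetilde X$ is an \'etale base
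change of $z\colon\Spec\KK[\Sigma]\to\Af^1$, where
$$
\Sigma:=\bigl\{u\in\ZZ^{n+m}/\langle l_{i''}-l_{i'};\ i''\ne i\rangle;\
[u]\in M\cap\omega,\ u_{ij}\ge0\text{ for all }j\bigr\}.
$$
The scheme $\Spec\KK[\Sigma]$ is a disjoint union of normal toric
varieties. Consequently,
$\cH^{p,q}(\widetilde X)=H^q(\PP^1,\pi_*\Omega^{[p]})$, and this vanishes
for $q\ge2$.

Every $w\in M\cap\omega$ has a multiple $w'$ for which all $\vartheta_i$
vanish, so that $d_{w'}=h(w')\ge0$. Hence $\widetilde X$ is finite over
$X\times\PP^1$ and proper over $X$. Let $Z\subseteq X$ and
$E\subseteq\widetilde X$ be the common zero sets of the homogeneous
components of positive weight. By the same observation, $E$ is the
preimage of $Z$. A function of positive weight vanishes on a fiber of
$\pi$, so its nonvanishing locus in $\widetilde X$ is affine. It follows
that $\widetilde X\setminus E\cong X\setminus Z$.

Both $Z$ and $E$ are finite unions of fixed loci of one-parameter
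subgroups, namely of linear forms cutting out the faces of $\omega$ on
which $h$ vanishes. Such a form is nonzero on every positive $w$. By
Mayer--Vietoris, positive weights do not occur in the cohomology of $Z$
and $E$. Thus $\cH^{p,q}(X)_w=\cH^{p,q}(\widetilde X)_w$ for positive~$w$.

\emph{One-forms of positive weight.}
By Danilov's description~\cite{Da}, the component of $\Omega^{[1]}$ on
$\Spec\KK[\Sigma]$ in degree $u\in\Sigma$ is $\chi^u\,d\log(L_u)$, where
$L_u$ is the $\KK$-span of the smallest face containing $u$. For a positive
$w$, the monomials of weight $w$ are the $z^\alpha T^\nu\lambda_{i'}^{d_w}$
with $\alpha\ge0$. For $\alpha\ge1$, the space $L_u$ is the full preimage of
$W_w$. For $\alpha=0$, it is the subspace of this preimage on which the
coordinates $ij$ with $\nu_{ij}=0$ vanish. This subspace maps onto
$W_{w,i}$, and it contains the exponent of $z$ exactly when
$\vartheta_i>0$. So contraction with the vector fields of the torus gives an
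exact sequence
$$
0\ \to\ \Omega^1_{\PP^1}\Bigl(\sum_{\vartheta_i>0}a_i\Bigr)\otimes\cO(d_w)
\ \to\ (\pi_*\Omega^{[1]})_w\ \to\ \mathcal G_w\ \to\ 0 ,
$$
where $\mathcal G_w\subseteq W_w\otimes\cO(d_w)$ consists of the sections
with value in $W_{w,i}$ at each $a_i$. Because $h(w)>0$, the line bundle on
the left has degree at least $-1$ and hence no first cohomology. The
differential induces the map $f\mapsto w\otimes f$ from $\cO(d_w)$ to
$\mathcal G_w$, whose cokernel is $\cF_w$. Altogether, $\cH^{p,q}(X)=0$
for $q\ge2$, and
$$
\cH^{0,1}(X)=\bigoplus_wH^1(\cO(d_w)),\qquad
\cH^{1,1}(X)/d\,\cH^{0,1}(X)=\bigoplus_wH^1(\cF_w).
$$

Finally, the cdh sheaf $\Omega^p_{/\QQ}$ has a filtration with quotients
$\Omega^j_{\KK/\QQ}\otimes\Omega^{p-j}_{/\KK}$. So only $q=1$ contributes
to~\eqref{eq:chww}, and the filtration for $p=1$ gives the asserted
sequence.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:C}]
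By Theorem~\ref{thm:B}, all projective modules are free if and only if
$\widetilde K_0(R)=0$. For $M=\Gamma$ and a positive $w$, the linear
conditions imposed at the different points $a_i$ are independent. Their
total number $b_w$ is positive exactly when, for some $i$, at least two of
the $\nu_{ij}$ vanish. We obtain
$$
\cF_w\ \cong\ \cO(d_w-1)^{\,b_w}\oplus\cO(d_w)^{\,\dim(W_w)-1-b_w}.
$$
The numbers $\vartheta_i$ can be chosen independently, and the largest
possible value of $\vartheta_i$ is $\varepsilon_i$.

Assume both inequalities of the theorem. The first gives $d_w\ge-1$ for
every positive $w$. If $b_w>0$, then $\vartheta_i=0$ for some $i$ with
$n_i\ge2$, and the second gives $d_w\ge0$. So both outer terms in
Proposition~\ref{prop:K0} vanish.

If the second inequality fails for $i$, choose $\nu_{ij}=0$ for all $j$,
$\vartheta_{i'}=\varepsilon_{i'}$ for $i'\ne i$, all $\nu_k=0$ and $d_w=-1$.
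Then $w$ is positive and $\cO(-2)$ is a summand of $\cF_w$. If only the
first inequality fails, then all $n_i$ equal one, and $\dim(R)\ge3$ forces
$m\ge1$. Choose all $\vartheta_i=\varepsilon_i$, all $\nu_k=1$ and $d_w=-2$.
Then $w$ is positive and $\cF_w=\cO(-2)^m$. In both cases,
$\widetilde K_0(R)\ne0$.
\end{proof}

\begin{example}
\label{ex:cA}
All vector bundles on $V(x_1x_2+y_1y_2+z^k)\subseteq\KK^5$ are trivial.
Now consider $X=V(xy+z_1^a+z_2^b)\subseteq\KK^4$ with coprime $a,b\ge2$.
All positive weights have $d_w\ge-1$. The only contributions to
$\widetilde K_0$ come from $d_w=-1$ and $T^\nu=z_1^iz_2^j$ with $i<a$,
$j<b$ and $i/a+j/b>1$, and each has dimension one. So, for every $r\ge2$,
the isomorphism classes of bundles of rank $r$ on $X$ correspond to the
points of $\KK^{(a-1)(b-1)/2}$. The Picard group of $X$ is trivial.
Hence the nontrivial bundles of rank two have no nowhere vanishing section.
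\end{example}

\begin{remark}
\label{rem:sharp}
Theorem~\ref{thm:A}~(1) fails in rank $c+1$ for every $c$. For $c=0$, take
a nontrivial line bundle on the cusp. For $c\ge1$, let $R$ be the
homogeneous coordinate ring of the complex Fermat hypersurface
$Y\subseteq\PP^{c+1}$ of degree $c+3$. By~\cite[Thm.~2.1]{CHWW2}, the Adams
eigenspace of weight $c+1$ in the rational vector space
$\widetilde K_0(R)$ contains $\Omega^c_{\CC/\QQ}\otimes H^c(Y,\cO(1))\ne0$.
A nonzero element $x$ of it has the form $[P]-(c+1)$ with $P$ of rank
$c+1$, and it satisfies $\gamma^{c+1}(x)=(-1)^cc!\,x\ne0$. So $P$ has no
nonzero free summand. Products with affine spaces give examples in all
higher dimensions.

There is no analogue for the complexity of reductive group actions. The
affine variety ${\rm SL}_{k+1}/\GL_k$ has an open Borel orbit. It is an
affine bundle over $\PP^k$, so the pullback of the tangent bundle of
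$\PP^k$ has rank $k$ and nonzero top Chern class.
\end{remark}

\end{document}
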